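\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\grpfd}{\mathrm{grpfd}}
\newcommand{\qcoh}{\mathrm{qcoh}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\DB}{\underline{\Omega}^0}
\DeclareMathOperator{\Spec}{Spec}
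\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title[Algebraization of Absolute Perfectoidization]{Algebraization of Absolute Perfectoidization on Arbitrary Schemes}
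\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We algebraize the absolute perfectoidization of the structure sheaf on every scheme, functorially and compatibly with \'etale base change and $v$-descent.
For schemes of finite type over a $p$-adically complete quasi-excellent ring, we show that this algebraization is coherent up to bounded $p$-torsion, that this property characterizes it, and that its generic fiber consists of two copies of the Du Bois complex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bhatt and Scholze \cite{BS22} introduced perfectoidization as a replacement for perfection in mixed characteristic.
Its absolute form $R_{\perfd}$, the derived limit of all perfectoid $R$-algebras, is the basis of the theory of lim-perfectoid pure and lim-perfectoid injective singularities \cite{BMP24a}.
On a scheme $X$ these complexes glue to a sheaf $\cO_{\widehat X,\perfd}$, which lives on the $p$-adic completion $\widehat X$ and not on $X$.
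An \emph{algebraization} is a quasi-coherent $\mathbb{E}_\infty$-$\cO_X$-algebra whose derived $p$-completion is identified with $\cO_{\widehat X,\perfd}$.

Ishizuka and Yoshikawa \cite[Theorem B]{IY26} state that an algebraization exists if $X$ is quasi-compact, is universally closed over $H^0(X,\cO_X)$, has an ample line bundle $L$, and $H^0(X,\cO_X)$ has bounded $p^\infty$-torsion.
Their construction uses the graded perfectoidization of the section ring of $L$.
Our first theorem removes all of these hypotheses and all choices.

\begin{theoremA}[Section \ref{SecAlg}] \label{ThmA}
Let $S$ be a quasi-compact quasi-separated scheme, for example $\Spec(\Z)$.
Every $S$-scheme $X$ carries an algebraization
\[
\cO_{X/S,\perfd}\in\CAlg(\cD_{\qcoh}(X))
\]
of $\cO_{\widehat X,\perfd}$, functorial in $X$, with the following properties.
\begin{enumerate}
\item If $f\colon X'\to X$ is \'etale, then $f^*\cO_{X/S,\perfd}\cong\cO_{X'/S,\perfd}$.
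\item The functor $X\mapsto R\Gamma(X,\cO_{X/S,\perfd})$ takes cofiltered limits of affine $S$-schemes to colimits.
\item If $X$ is proper and finitely presented over $S$, then $\cO_{X/S,\perfd}$ is the terminal algebraization on $X$. For any ample line bundle $L$ on such an $X$, it is associated with the graded algebra
\[
\bigoplus_{n\geq0}R\Gamma(\widehat X,\cO_{\widehat X,\perfd}\otimes L^{\otimes n}).
\]
\item The functor in \textup{(2)} is a $v$-sheaf.
\end{enumerate}
Properties \textup{(1)--(3)} determine $X\mapsto\cO_{X/S,\perfd}$ up to canonical isomorphism.
\end{theoremA}

The same object algebraizes the perfectoidization of the formal completion along every ideal of finite type containing $p$ (Remark \ref{RemCompletion}).

The formula in (3) differs from the formula $\widetilde{R_{\grpfd}}$ of \cite[Theorem B]{IY26}, and this change is necessary.
We show in Example \ref{ExGraded} that $\widetilde{R_{\grpfd}}$ has an extra class in degree one, and so is not an algebraization, already for $X=\Spec(\cO_{\mathbb{C}_p})$.
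Thus Theorem \ref{ThmA} also repairs the existence statement of that theorem. Our proofs do not use \cite[Section 5]{IY26}.

An algebraization with no further properties can be written down formally (Remark \ref{RemCheap}), but it can be far from finite.
Our second theorem says that the one above is finite over every $p$-adically complete quasi-excellent base.
We write $\DB$ for the degree-zero Du Bois complex.

\begin{theoremA}[Theorems \ref{ThmDB} and \ref{ThmFinite}] \label{ThmB}
Let $A$ be a $p$-adically complete quasi-excellent ring and let $X$ be a scheme of finite type over $A$.
\begin{enumerate}
\item There is a natural isomorphism of $\mathbb{E}_\infty$-algebras
\[
\DB_{X[1/p]}\otimes^L_{\Z_p}(\Z_p)_{\perfd}\xrightarrow{\ \cong\ }\cO_{X/A,\perfd}|_{X[1/p]}.
\]
As a complex, the source is $\DB_{X[1/p]}\oplus\DB_{X[1/p]}[-1]$.
\item For every $i$ there is an $N$ such that $p^N\mathcal{H}^i(\cO_{X/A,\perfd})$ is coherent.
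\item Any functorial algebraization on $A$-schemes of finite type that commutes with open restriction and satisfies \textup{(2)} is canonically isomorphic to $X\mapsto\cO_{X/A,\perfd}$.
\end{enumerate}
\end{theoremA}

The case $X=\Spec(A)$ computes $A_{\perfd}[1/p]$.
No $F$-finiteness, dualizing complex, or bound on the dimension is assumed.
Quasi-excellence cannot be omitted: over some $p$-adically complete Noetherian rings no algebraization satisfies (2) (Example \ref{ExHochster}).

As an application, every lim-perfectoid injective Noetherian local ring is Du Bois after inverting $p$ (Corollary \ref{CorDB}).
This was proved in \cite[Theorem C]{BMP24a} for rings essentially of finite type over a discrete valuation ring.
We also record that $\cO_{X/V,\perfd}$ is almost coherent for every finitely presented scheme over a perfectoid valuation ring $V$ (Proposition \ref{PropAlmost}).

For proper schemes over a perfectoid valuation ring, Zavyalov's formal GAGA theorem \cite{Zav21} algebraizes almost coherent complexes in the almost category; see \cite[Theorem 4.2]{BMP24b} for its use with the $p$-adic Riemann--Hilbert functor.
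The idea of algebraizing by a right adjoint of completion comes from that work and from Hall \cite{Hal23}.
We pass from proper schemes to all schemes by a colimit over compactifications, as in Deligne's definition of $Rf_!$.

The model for Theorem \ref{ThmB}(1) is Tate's computation of the Galois cohomology of $\mathbb{C}_p$ \cite{Tat67}.
It was extended to imperfect residue fields by Hyodo \cite{Hyo86}, to smooth rigid spaces by Scholze \cite{Sch13}, and to singular rigid spaces by Guo \cite{Guo23}.
A quasi-excellent ring need not be topologically of finite type over any valuation ring, so these results do not apply to it.
We use Gabber's local uniformization to reduce to regular rings, and then bound the error term uniformly over all their complete local rings.
The uniformity comes from a statement in commutative algebra: one power of $p$ lies in the Jacobian ideals of all these complete local rings (Theorem \ref{ThmJac}).

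\subsection*{Structure of this paper}
Section \ref{SecPre} collects the facts on perfectoidization and quasi-coherent complexes that we need.
Section \ref{SecAlg} proves Theorem \ref{ThmA} and compares it with the construction by section rings.
Section \ref{SecReg} computes the perfectoidization of regular rings after inverting $p$, and Section \ref{SecFin} deduces Theorem \ref{ThmB} and its consequences.
Appendix \ref{SecJac} proves the bound on Jacobian ideals and is independent of the other sections.

\section{Preliminaries} \label{SecPre}

\subsection{Notation and terminology}

\begin{enumerate}
\item A prime $p$ is fixed. Rings are commutative, quasi-excellent rings are Noetherian, and \emph{qcqs} means quasi-compact and quasi-separated.
\item For a scheme $X$, we write $\cD(X)$ for the derived $\infty$-category of $\cO_X$-modules and $\cD_{\qcoh}(X)$ for the subcategory of complexes with quasi-coherent cohomology. The symbol $\CAlg$ denotes $\mathbb{E}_\infty$-algebra objects \cite{Lur17}.
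\item For a complex $K$, we write $K/p^n$ for the cone of $p^n$ and put $K^\wedge=\lim_nK/p^n$. We call $K$ \emph{$p$-complete} if $K\cong K^\wedge$. This holds if and only if all its cohomology groups are $p$-complete. A $p$-complete module $M$ with $M[1/p]=0$ is killed by a power of $p$ \cite{Bha19}.
\item The totalization of a cosimplicial object of $\cD^{\geq0}$ is computed in each degree by a finite limit. Hence such totalizations commute with filtered colimits and flat base change, and preserve quasi-coherence. We use this without comment.
\item A morphism $Y\to X$ of qcqs schemes is a \emph{$v$-cover} if every point of $X$ with values in a valuation ring lifts to $Y$ after an extension of valuation rings. An \emph{$h$-cover} is a finitely presented $v$-cover. An $h$-cover of $X$ is refined by a finite open cover of a proper, surjective, finitely presented $X$-scheme; see \cite[Theorem 3.12]{Ryd10} and \cite[Section 2]{BS17}.
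\item \emph{Popescu's theorem} says that a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones \cite[Tag 07GC]{Sta}. In particular, its cotangent complex is a flat module in degree zero.
\end{enumerate}

\subsection{Absolute perfectoidization}

For a ring $R$, let $R_{\perfd}$ be the limit of all perfectoid $R$-algebras in $\CAlg(\cD(R))$ \cite[Section 3]{BMP24a}.
It is $p$-complete and lies in $\cD^{\geq0}$.
It depends only on the $p$-adic completion of $R$, and equals that completion if the latter is perfectoid.

\begin{proposition}[\cite{BS22,BMP24a}] \label{PropKnown}
The following hold.
\begin{enumerate}
\item If $R\to R'$ is \'etale, then $(R_{\perfd}/p^n)\otimes_RR'\cong R'_{\perfd}/p^n$.
\item The functor $R\mapsto R_{\perfd}/p^n$ commutes with filtered colimits.
\item The functor $R\mapsto R_{\perfd}$ is a $v$-sheaf.
\end{enumerate}
\end{proposition}

\begin{proof}
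Part (1) is a case of \cite[Proposition 3.18]{BMP24a}.
Over a perfectoid base, (2) follows from the construction by derived prismatic cohomology \cite[Construction 7.6 and Section 8]{BS22}.
In general, \cite[Proposition 3.17]{BMP24a} expresses $R_{\perfd}$ as a finite limit of copies of $(R/pR)_{\mathrm{perf}}$ and $(R\otimes V)_{\perfd}$ for a fixed perfectoid ring $V$, which gives (2).
Finally, $R_{\perfd}$ is the cohomology of the structure sheaf for the $p$-complete arc topology (\cite[Section 8.2]{BS22}, \cite[Corollary 4.11]{IY26}), and the completion of a $v$-cover is a cover in this topology.
\end{proof}

For a scheme $X$, let $\cP_X\in\CAlg(\cD(X))$ be the sheaf with value $R_{\perfd}$ on each affine open $\Spec(R)$.
It is the direct image of $\cO_{\widehat X,\perfd}$ under $\widehat X\to X$.
We put $R\Gamma_{\perfd}(X)=R\Gamma(X,\cP_X)$.
By Proposition \ref{PropKnown}, the complex $\cP_X/p^n$ is quasi-coherent and $R\Gamma_{\perfd}$ is a $v$-sheaf.
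The next lemma is a standard consequence; compare \cite[Corollary 8.12]{BS22}.

\begin{lemma} \label{LemBlowup}
Let $\pi\colon Y'\to Y$ be a proper or integral morphism of qcqs schemes that is an isomorphism outside a closed subscheme $Z\subseteq Y$. Put $Z'=\pi^{-1}(Z)$. Then
\[
R\Gamma_{\perfd}(Y)\cong R\Gamma_{\perfd}(Y')\times_{R\Gamma_{\perfd}(Z')}R\Gamma_{\perfd}(Z).
\]
\end{lemma}

\begin{proof}
The map $Y'\sqcup Z\to Y$ is a $v$-cover by the valuative criterion, so we may base change to the terms of its \v{C}ech nerve.
We may thus assume that $Z=Y$, in which case the claim is trivial, or that $\pi$ has a section $s$.
In the second case, the closed subschemes $s(Y)$ and $Z'$ form a $v$-cover of $Y'$ and meet in $s(Z)$.
Descent for a cover by two monomorphisms is the Mayer--Vietoris property.
It shows that $s^*$ identifies the fiber of $R\Gamma_{\perfd}(Y')\to R\Gamma_{\perfd}(Z')$ with that of $R\Gamma_{\perfd}(Y)\to R\Gamma_{\perfd}(Z)$.
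Since $s^*\pi^*$ is the identity, $\pi^*$ is an isomorphism on these fibers as well.
\end{proof}

\begin{lemma} \label{LemGalois}
Let $R\subseteq R_\infty$ be an integral extension of $p$-torsion-free rings such that $R_\infty^\wedge$ is perfectoid.
Let a profinite group $G$ act on the $R$-algebra $R_\infty$ with open stabilizers, making $R_\infty[1/p]$ a pro-\'etale $G$-torsor over $R[1/p]$.
Then the cone of the map $R_{\perfd}\to R\Gamma(G,R_\infty^\wedge)$ to continuous cohomology is a complex of $\F_p$-modules.
\end{lemma}

\begin{proof}
The \v{C}ech nerve of the $v$-cover $R\to R_\infty$ maps to the cosimplicial ring of locally constant functions $G^\bullet\to R_\infty$.
This map is termwise integral and is an isomorphism after inverting $p$.
The completion of the target is termwise perfectoid and computes $R\Gamma(G,R_\infty^\wedge)$.
By Lemma \ref{LemBlowup} with $Z=V(p)$, the cone on perfectoidizations does not change if both cosimplicial rings are reduced modulo $p$.
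Now totalize.
\end{proof}

\subsection{Quasi-coherent complexes}

For a qcqs scheme $X$, the inclusion $\cD_{\qcoh}(X)\subseteq\cD(X)$ has a right adjoint $Q_X$, the \emph{derived coherator} \cite[Tag 0CQZ]{Sta}.
It is lax symmetric monoidal and preserves $\cD^{\geq0}$.
Adjunction gives
\begin{equation} \label{EqCoherator}
Q_XRf_*\cong Rf_*Q_{X'},\qquad R\Gamma(X,E\otimes^LQ_XK)\cong R\Gamma(X,E\otimes^LK)
\end{equation}
for every morphism $f\colon X'\to X$ of qcqs schemes and every perfect complex $E$.
The functors $R\Gamma(X,E\otimes^L-)$ are jointly conservative on $\cD_{\qcoh}(X)$ \cite[Tag 09IS]{Sta}.
We also use the following consequence of the Koszul resolution of the diagonal.

\begin{lemma}[\cite{Bei78}] \label{LemBeilinson}
For any ring $A$, every $K\in\cD_{\qcoh}(\PP^n_A)$ is an iterated extension of the complexes $R\Gamma(\PP^n_A,K(-i))\otimes_A\Omega^i_{\PP^n_A/A}(i)[i]$ with $0\leq i\leq n$.
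\end{lemma}

\section{Algebraization on arbitrary schemes} \label{SecAlg}

\subsection{The terminal algebraization}

\begin{definition}
An \emph{algebraization} on a scheme $X$ is an object $\cF$ of $\CAlg(\cD_{\qcoh}(X))$ with a map of algebras $\cF\to\cP_X$ that is an isomorphism modulo $p$.
Equivalently, it induces $\cF^\wedge\cong\cP_X$.
\end{definition}

\begin{remark} \label{RemCompletion}
In \cite{IY26} the completion is written as $\lim_n(\cF\otimes^L_{\cO_X}\cO_X/p^n\cO_X)$.
This equals $\cF^\wedge$ when $\cO_X$ has locally bounded $p^\infty$-torsion, which is the condition used in the proof of \cite[Theorem 5.10]{IY26}.
With the derived completion no such condition is needed.

Let $\mathcal{I}$ be a quasi-coherent ideal of finite type containing $p$.
The derived $\mathcal{I}$-completion of an algebraization equals that of $\cP_X$.
By \cite[Proposition 3.3 and Corollary 4.11]{IY26}, this is the perfectoidization of the structure sheaf of the formal completion along $\mathcal{I}$.
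\end{remark}

\begin{remark} \label{RemCheap}
The fiber of $\cP_X\to\cP_X[1/p]$ is $\colim_n(\cP_X/p^n)[-1]$, which is quasi-coherent.
Hence $\cP_X\times_{\cP_X[1/p]}\cO_X[1/p]$ is an algebraization on any scheme.
However, for $X=\Spec(\Z_p)$ its second cohomology group contains $\Q_p/\Z_p$, by \eqref{EqTate} below.
\end{remark}

\begin{proposition} \label{PropTerminal}
Let $X$ be a qcqs scheme. Then $\cT_X:=Q_X\cP_X$ lies in $\cD^{\geq0}$ and is the terminal algebraization on $X$.
For an algebraization $\cF$, the map $\cF\to\cT_X$ is an isomorphism if and only if $R\Gamma(X,E\otimes^L\cF)$ is $p$-complete for every perfect complex $E$.
\end{proposition}

\begin{proof}
Since $\cP_X/p$ is quasi-coherent, we have $\cT_X/p=Q_X(\cP_X/p)=\cP_X/p$.
So $\cT_X$ is an algebraization, and it is terminal by adjunction.
By \eqref{EqCoherator}, the complex $R\Gamma(X,E\otimes^L\cT_X)$ is $p$-complete.
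As $\cF\to\cT_X$ is an isomorphism modulo $p$, this complex is the completion of $R\Gamma(X,E\otimes^L\cF)$.
The last assertion follows by conservativity.
\end{proof}

The inclusions $\CAlg(\cD_{\qcoh}(X))\subseteq\CAlg(\cD(X))$ commute with pullback.
Their right adjoints therefore form a relative right adjoint over the category of qcqs schemes \cite[Proposition 7.3.2.6]{Lur17}.
Thus $\cT_X$, its map to $\cP_X$, and its universal property are coherently functorial in $X$.

The formation of $\cT_X$ does not commute with open restriction; for instance $\cT_{X[1/p]}=0$.
The following invariance replaces that property.

\begin{proposition} \label{PropInvariance}
Let $\pi\colon Y'\to Y$ be a proper morphism of qcqs schemes that is an isomorphism over an open subscheme $U\subseteq Y$.
Then $\cT_Y|_U\to\cT_{Y'}|_{\pi^{-1}(U)}$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $Z$ be the reduced complement of $U$ and put $Z'=\pi^{-1}(Z)$.
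Lemma \ref{LemBlowup}, applied over the affine opens of $Y$, shows that the direct images of $\cP_Y,\cP_{Y'},\cP_Z,\cP_{Z'}$ form a cartesian square in $\cD(Y)$.
Apply $Q_Y$. By \eqref{EqCoherator}, the direct images of $\cT_Y,\cT_{Y'},\cT_Z,\cT_{Z'}$ form a cartesian square.
The last two vanish on $U$.
\end{proof}

\subsection{Independence of compactifications}

We now fix a qcqs scheme $S$.

\begin{notation}
Let $\Sep_S$ be the category of separated finitely presented $S$-schemes.
Let $\Pair_S$ be the category of pairs $(U,Y)$, where $Y$ is proper and finitely presented over $S$ and $U\subseteq Y$ is a quasi-compact open subscheme, not necessarily dense.
A morphism $(U,Y)\to(U',Y')$ is an $S$-morphism $Y\to Y'$ taking $U$ into $U'$.
Let $u\colon\Pair_S\to\Sep_S$ send $(U,Y)$ to $U$, and define a presheaf of $\mathbb{E}_\infty$-algebras on $\Pair_S$ by
\[
\Phi(U,Y)=R\Gamma(U,\cT_Y).
\]
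We write $u_!$ for left Kan extension of presheaves along $u$.
\end{notation}

\begin{lemma} \label{LemCompactify}
Let $(U',Y')\in\Pair_S$ and let $\varphi\colon U\to U'$ be a morphism in $\Sep_S$.
\begin{enumerate}
\item The morphism $\varphi$ extends to a morphism of pairs $\pi\colon(U,Y)\to(U',Y')$.
\item If $\varphi$ is proper, then for any such $\pi$ there is a finitely presented closed subscheme $Y_0\subseteq Y$ with $Y_0\cap\pi^{-1}(U')=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), descend $U\to Y'$ to a morphism of schemes of finite type over $\Z$, apply Nagata's compactification theorem \cite{Con07}, and base change.
In (2), $U$ is open and closed in $\pi^{-1}(U')$.
Its ideal extends to a quasi-coherent ideal of finite type on $Y$ \cite[Tag 01PE]{Sta}.
\end{proof}

\begin{proposition} \label{PropKan}
For every $(U,Y)\in\Pair_S$, the map $\Phi(U,Y)\to(u_!\Phi)(U)$ is an isomorphism.
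Moreover, $u_!u^*\Psi\cong\Psi$ for every presheaf $\Psi$ on $\Sep_S$.
\end{proposition}

\begin{proof}
The value of $u_!$ at $U$ is a colimit over the opposite of the category $J$ of pairs $(U',Y')$ equipped with a map $U\to U'$.
This category has finite limits, so it is cofiltered.
Let $J^\circ$ be the full subcategory on which $U\to U'$ is an isomorphism.
By Lemma \ref{LemCompactify}(1), every object of $J$ receives a map from $J^\circ$.
A full subcategory of a cofiltered category with this property is cofiltered and computes the same colimits.
The presheaf $u^*\Psi$ is constant on $J^\circ$, which gives the second assertion.

For the first, it suffices to show that $\Phi$ inverts every morphism $(U,Y_1)\to(U,Y_2)$ in $J^\circ$.
Choose $Y_0\subseteq Y_1$ as in Lemma \ref{LemCompactify}(2).
Both $Y_0\to Y_1$ and $Y_0\to Y_2$ are proper and are isomorphisms over $U$, so Proposition \ref{PropInvariance} applies to both.
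\end{proof}

By a \emph{local algebraization} over $S$ we mean a functorial factorization
\[
R\to F(R)\to R_{\perfd}
\]
in $\mathbb{E}_\infty$-algebras, defined for affine $S$-schemes $\Spec(R)$, such that $F(R)/p\cong R_{\perfd}/p$ and $F(R)[1/f]\cong F(R[1/f])$ for all $f\in R$.
By gluing, this is the same as a functorial algebraization $F_X$ on all $S$-schemes $X$ that commutes with open restriction.
We use the same term for a functor defined only on finitely presented $S$-schemes.

\begin{construction} \label{ConsMain}
Put $F=u_!\Phi$.
Applying $u_!$ to $R\Gamma(U,\cO_U)\to\Phi(U,Y)\to R\Gamma_{\perfd}(U)$ gives natural maps
\[
R\Gamma(U,\cO_U)\to F(U)\to R\Gamma_{\perfd}(U)
\]
on $\Sep_S$.
For a pair $(U,Y)$, Proposition \ref{PropKan} identifies $F$ on the quasi-compact opens of $U$ with the sections of the algebraization $\cT_Y$.
So $F$ is a local algebraization on finitely presented affine $S$-schemes.

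Affine $S$-schemes are the pro-objects in finitely presented affine $S$-schemes \cite[Tags 09MV, 01Z6, 01ZC]{Sta}.
Extend $F$ to them by filtered colimits.
By Proposition \ref{PropKnown}(2), the extension is a local algebraization, with values in $\cD^{\geq0}$.
We define $\cO_{X/S,\perfd}:=F_X$.
Theorem \ref{ThmA}(2) holds by construction, and
\begin{equation} \label{EqRestrict}
\cO_{U/S,\perfd}\cong\cT_Y|_U\qquad\text{for all }(U,Y)\in\Pair_S.
\end{equation}
Taking $U=Y$ gives the first sentence of Theorem \ref{ThmA}(3).
\end{construction}

\begin{proposition} \label{PropUnique}
Let $F'$ be a local algebraization on finitely presented $S$-schemes.
There is a canonical morphism $F'\to F$ of local algebraizations.
It is an isomorphism if $F'_Y$ is the terminal algebraization for every proper finitely presented $S$-scheme $Y$.
\end{proposition}

\begin{proof}
The universal maps $F'_Y\to\cT_Y$ are natural in $Y$.
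Regarding $F'$ as the presheaf $U\mapsto R\Gamma(U,F'_U)$, we get a map $u^*F'\to\Phi$, which is an isomorphism under the stated hypothesis.
Apply $u_!$ and Proposition \ref{PropKan}.
\end{proof}

This proves the uniqueness in Theorem \ref{ThmA}, since a local algebraization satisfying (2) is determined by its values on finitely presented affine $S$-schemes.

\subsection{Descent and \'etale base change}

\begin{proposition} \label{PropDescent}
The functor $X\mapsto R\Gamma(X,\cO_{X/S,\perfd})$ is a $v$-sheaf on qcqs $S$-schemes.
\end{proposition}

\begin{proof}
It is a Zariski sheaf, and it agrees with $F$ on $\Sep_S$.
Let $W\to U$ be a proper surjection in $\Sep_S$.
By Lemma \ref{LemCompactify}, it extends to a morphism $(W,\overline W)\to(U,Y)$ with $\overline W\times_YU=W$.
Choose a finitely presented closed subscheme $Z\subseteq Y$ with complement $U$.
Then $\overline W\sqcup Z\to Y$ is a $v$-cover; let $\pi_\bullet\colon Y_\bullet\to Y$ be its \v{C}ech nerve.
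We have $\cP_Y\cong\Tot R\pi_{\bullet*}\cP_{Y_\bullet}$.
Since $Q_Y$ preserves limits, we get $\cT_Y\cong\Tot R\pi_{\bullet*}\cT_{Y_\bullet}$ in $\cD_{\qcoh}(Y)$.
All terms lie in $\cD^{\geq0}$, so this is also a limit in $\cD(Y)$.
Over $U$, the simplicial scheme $Y_\bullet$ is the \v{C}ech nerve of $W\to U$.
Taking sections over $U$ proves descent for $W\to U$.
Hence $F$ satisfies $h$-descent on $\Sep_S$.

Every $v$-cover of affine $S$-schemes is a cofiltered limit of $h$-covers of finitely presented affine $S$-schemes (\cite[Theorem 6.4]{Ryd10}, \cite[Section 2]{BS17}).
Descent passes to this limit, because filtered colimits commute with the totalizations involved.
\end{proof}

\begin{proposition} \label{PropEtale}
For an \'etale morphism $\Spec(R')\to\Spec(R)$ of $S$-schemes, the map $F(R)\otimes_RR'\to F(R')$ is an isomorphism.
\end{proposition}

\begin{proof}
The assertion is Zariski local on both schemes, and it holds for local isomorphisms.
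We may therefore assume that $R'=(R[z]/(h))[1/w]$ is standard \'etale, with $h$ monic.
Let $R\to R^0$ be a finite free faithfully flat extension over which $h$ splits into linear factors, and let $R^\bullet$ be its \v{C}ech nerve.
Each root of $h$ gives a section of $\Spec(R^n\otimes_RR')\to\Spec(R^n)$ over an open subscheme of the target.
These sections are open immersions and their images cover the source.
Thus the morphism is a local isomorphism, and $F(R^n)\otimes_RR'\cong F(R^n\otimes_RR')$.
Totalize, using Proposition \ref{PropDescent} and the flatness of $R'$.
\end{proof}

\subsection{Relation with section rings}

The following proposition completes the proof of Theorem \ref{ThmA}.

\begin{proposition} \label{PropSection}
Let $L$ be an ample line bundle on a qcqs scheme $X$, and put $M=\bigoplus_{n\geq0}R\Gamma(X,\cP_X\otimes L^{\otimes n})$.
Then $\cT_X$ is associated with $M$: for every $s\in H^0(X,L^{\otimes d})$ with $d>0$, there is a natural isomorphism $R\Gamma(X_s,\cT_X)\cong M[1/s]_0$.
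\end{proposition}

\begin{proof}
Since $\cT_X$ is quasi-coherent, $R\Gamma(X_s,\cT_X)$ is the colimit of the complexes $R\Gamma(X,\cT_X\otimes L^{\otimes dn})$ along multiplication by $s$.
These equal $M_{dn}$ by \eqref{EqCoherator}.
\end{proof}

For a graded ring $R$, Ishizuka and Yoshikawa define $R_{\grpfd}$ as the graded limit of all $\Z[1/p]$-graded perfectoid $R$-algebras, and prove that $(R_{\grpfd})^\wedge\cong R_{\perfd}$ \cite[Theorem A]{IY26}.
We use this to show that $M$ cannot be replaced by the graded perfectoidization of the section ring.

\begin{example} \label{ExGraded}
Let $V=\cO_{\mathbb{C}_p}$, $X=\Spec(V)$, and $L=\cO_X$.
The section ring is $R=V[t]$, and $\widetilde{R_{\grpfd}}$ is the complex $N=R_{\grpfd}[1/t]_0$.
The graded perfectoid $R$-algebra $P=V[t^{\pm1/p^\infty}]$ has a graded automorphism $\gamma$ with $\gamma(t^{1/p^n})=\zeta_{p^n}t^{1/p^n}$.
We obtain a graded map
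\begin{equation} \label{EqGraded}
R_{\grpfd}[1/t]\to\fib(\gamma-1\colon P\to P).
\end{equation}
By the result just quoted and Proposition \ref{PropKnown}(1), its reduction modulo $p^2$ is the reduction of
\[
V[t^{\pm1}]_{\perfd}\to R\Gamma(\Z_p(1),P^\wedge).
\]
By Lemma \ref{LemGalois}, the cohomology of the cone of this reduction is killed by $p$.
As $\gamma$ acts trivially on $P_0=V$, the part of the target of \eqref{EqGraded} of graded degree zero is $V\oplus V[-1]$.
So the map $H^1(N/p^2)\to V/p^2V$ has cokernel killed by $p$, and $H^1(N/p^2)\neq0$.
On the other hand, $V_{\perfd}=V$. Hence $N$ is not an algebraization.

The proof of \cite[Theorem 5.7]{IY26} identifies the limit of the perfectoid $R[1/t]_0$-algebras with the limit of the degree-zero parts of the graded perfectoid $R[1/t]$-algebras.
Each of the former does occur among the latter, but automorphisms such as $\gamma$ contribute to the second limit.
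\end{example}

\section{Absolute perfectoidization of regular rings} \label{SecReg}

\subsection{Smooth algebras}

\begin{definition}
A family $(K_\alpha)$ of complexes of abelian groups is \emph{negligible} if for every $i$ there is a power of $p$ that kills $H^i(K_\alpha/p^n)$ for all $\alpha$ and all $n$.
\end{definition}

Negligible families are stable under cones, retracts, direct sums, and filtered colimits.
Any family of complexes of $\F_p$-modules is negligible.
A single $p$-complete complex $K$ is negligible if and only if $K[1/p]=0$.
One direction follows from the Milnor sequence, and the other from the boundedness of $p$-complete torsion modules.

Put $V=\Z_p[\mu_{p^\infty}]^\wedge$ and $\Gamma=\Z_p^\times$.
Tate \cite[Section 3.1]{Tat67} proved that $R\Gamma(\Gamma,V(j))[1/p]$ vanishes for $j\neq0$ and equals $\Q_p\oplus\Q_p[-1]$ for $j=0$.
By Lemma \ref{LemGalois},
\begin{equation} \label{EqTate}
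(\Z_p)_{\perfd}[1/p]\cong\Q_p\oplus\Q_p[-1].
\end{equation}
Fix a non-torsion class $\lambda\in H^1((\Z_p)_{\perfd})=H^1(\Z_{\perfd})$.
For any ring $R$, define
\[
\sC(R)=\Cone\bigl((1,\lambda)\colon R^\wedge\oplus R^\wedge[-1]\to R_{\perfd}\bigr).
\]
This is a $p$-complete complex of $R$-modules, functorial in $R$, and $\sC(\Z_p)$ is negligible.
By Proposition \ref{PropKnown}, the functor $\sC(-)/p^n$ commutes with \'etale base change and filtered colimits.

The next lemma is the usual toric computation of Faltings and Scholze \cite{Sch13}. The point for us is that the bounds do not depend on the dimension.
For a bound of this kind over a perfectoid field, see \cite[Proposition 10.7]{He25}.

\begin{lemma} \label{LemSmooth}
The family of all $\sC(R)$, with $R$ a filtered colimit of smooth $\Z$-algebras, is negligible.
\end{lemma}

\begin{proof}
A smooth algebra is Zariski locally \'etale over a torus.
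So it suffices to treat the rings $R=\Z_p[t_1^{\pm1},\dots,t_d^{\pm1}]$, uniformly in $d$.
Adjoin all $p$-power roots of $1,t_1,\dots,t_d$ to get $R_\infty$.
Lemma \ref{LemGalois} applies with $G=\Delta\rtimes\Gamma$ and $\Delta=\Z_p(1)^d$.
Since $R$ is a free $\Z_p$-module and $\sC(\Z_p)$ is negligible, it remains to show that the cones of the inflation maps
\[
R\otimes_{\Z_p}R\Gamma(\Gamma,V)\to R\Gamma(G,R_\infty^\wedge)
\]
form a negligible family.

As a $G$-module, $R_\infty/p^n=\bigoplus_{a\in\Z[1/p]^d}(V/p^n)t^a$.
If $a\notin\Z^d$, some element of the abelian group $\Delta$ acts on the summand by a primitive $p$-th root of unity $\zeta_p$.
So its $\Delta$-cohomology is killed by $\zeta_p-1$, and hence by $p$.
If $a\in\Z^d$, then $H^j(\Delta,(V/p^n)t^a)$ is a direct sum of copies of $V(-j)/p^n$.
The terms with $j=0$ give the source of the inflation map.
For each $j>0$, the complex $R\Gamma(\Gamma,V(-j))$ is negligible by Tate's theorem.
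In the Hochschild--Serre spectral sequence, only the rows $j\leq i$ contribute to degree $i$.
The resulting bound depends on $i$, but not on $d$ or $n$.
\end{proof}

\subsection{Dilatations and hypersurfaces}

\begin{lemma} \label{LemDilatation}
Fix $m\geq1$. Let $(R,g)$ range over a family of $p$-torsion-free rings $R$ with elements $g\in R$, and put $R'=R[z]/(p^mz-g)$.
If the family of the $\sC(R)$ is negligible, then so is the family of the $\sC(R')$.
\end{lemma}

\begin{proof}
Let $Y\subseteq\PP^1_R$ be the Cartier divisor $p^mX_1=gX_0$, and put
\[
\mathcal{N}=\Cone\bigl((1,\lambda)\colon\cO_Y\oplus\cO_Y[-1]\to\cT_Y\bigr).
\]
The resolution $\cO(-1)\to\cO$ of $\cO_Y$ gives $R\Gamma(Y,\cO_Y)=R$.
The map $Y\to\Spec(R)$ is an isomorphism outside $V(p)$.
By Lemma \ref{LemBlowup}, the cone of $R_{\perfd}\to R\Gamma_{\perfd}(Y)=R\Gamma(Y,\cT_Y)$ is a complex of $\F_p$-modules.
Hence the family of the $R\Gamma(Y,\mathcal{N})$ is negligible.

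The section $X_0$ of $\cO_Y(1)$ and the section $p^m/X_0=g/X_1$ of $\cO_Y(-1)$ have product $p^m$.
So multiplication by $p^m$ on $\mathcal{N}(-1)$ factors through $\mathcal{N}$, and the family of the $R\Gamma(Y,\mathcal{N}(-1))$ is negligible too.
By Lemma \ref{LemBeilinson}, each sheaf $\mathcal{H}^i(\mathcal{N}/p^n)$ is killed by a power of $p$ independent of $R$, $g$, and $n$.
Its sections over the chart $\{X_0\neq0\}=\Spec(R')$ are $H^i(\sC(R')/p^n)$.
\end{proof}

We next realize a hypersurface as a retract of a dilatation.
This is an explicit tubular neighborhood, in the spirit of Elkik's approximation theorem \cite{Elk73}.

\begin{lemma} \label{LemRetract}
Let $P$ be a complete regular local ring of mixed characteristic $(0,p)$, and let $p,g$ be a regular sequence in $P$.
Suppose that a derivation $\partial$ of $P$ satisfies $\partial g\equiv p^N\pmod g$.
Then the ring $P/(g)$ is a retract of the $p$-adic completion of $P'=P[z]/(p^{N+2}z-g)$.
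\end{lemma}

\begin{proof}
As $p,g$ is a regular sequence, $P'$ is the subring of $P[1/p]$ generated over $P$ by $z=g/p^{N+2}$.
Consider the derivation $\vartheta=p^{-N}g\partial$ of $P[1/p]$. For $a\in P$ and $k\geq0$,
\[
(\vartheta-k)(g^ka)=p^{-N}\bigl(kg^k(\partial g-p^N)a+g^{k+1}\partial a\bigr)\in p^{-N}g^{k+1}P.
\]
Since $p^{-N}g=p^2z$ and $n!$ divides $p^n$ in $P$, we get
\[
\binom{\vartheta}{n}(P)\subseteq p^nz^nP,\qquad\binom{\vartheta-1}{n}(g)\in p^nz^ngP.
\]
Thus $\rho(a)=\sum_{n\geq0}(-1)^n\binom{\vartheta}{n}(a)$ converges in $P'^\wedge$.
The Leibniz rule gives $\binom{\vartheta}{n}(ab)=\sum_{i+j=n}\binom{\vartheta}{i}(a)\binom{\vartheta}{j}(b)$, so $\rho$ is a ring homomorphism.
The $n$-th partial sum of $\rho$ is $(-1)^n\binom{\vartheta-1}{n}$, so $\rho(g)=0$.
Finally, the map $P'^\wedge\to P/(g)$ with $z\mapsto0$ sends $\rho(a)$ to the class of $a$.
\end{proof}

\subsection{Quasi-excellent regular rings}

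\begin{theorem} \label{ThmRegular}
If $B$ is a quasi-excellent regular ring, then $\sC(B)[1/p]=0$.
\end{theorem}

\begin{proof}
We may assume that $B$ is a domain. If $p=0$ in $B$ there is nothing to prove, so assume $p\neq0$.
By Theorem \ref{ThmJac}, there is an $N$ with the following property.
For every prime $\fq\ni p$, the complete local ring $\widehat B_\fq$ has the form $P/(g)$, where $P$ is a power series ring over a Cohen ring and $\partial g\equiv p^N\pmod g$ for some derivation $\partial$ of $P$.
The map $\Z\to P$ is regular, so Lemma \ref{LemSmooth} applies to all these rings $P$ by Popescu's theorem.
Lemma \ref{LemDilatation} with $m=N+2$ and Lemma \ref{LemRetract} now show that the family $(\sC(\widehat B_\fq))_\fq$ is negligible.

The map $B_\fq^h\to\widehat B_\fq$ from the henselization is regular, so it is a filtered colimit of smooth $B^h_\fq$-algebras.
Each of them has a point over the residue field, and hence a retraction to $B_\fq^h$.
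Since $B_\fq\to B_\fq^h$ is ind-\'etale and faithfully flat, we obtain injections
\[
H^i(\sC(B)/p^n)_\fq\hookrightarrow H^i(\sC(B_\fq^h)/p^n)\hookrightarrow H^i(\sC(\widehat B_\fq)/p^n).
\]
The module $H^i(\sC(B)/p^n)$ is supported on $V(p)$. Therefore $\sC(B)$ is negligible.
\end{proof}

\section{Finiteness of the algebraization} \label{SecFin}

\subsection{The generic fiber}

For a Noetherian $\Q$-scheme $X$, the \emph{Du Bois complex} $\DB_X$ is the sheaf $U\mapsto R\Gamma_h(U,\cO)$ given by $h$-cohomology, and $X$ is \emph{Du Bois} if $\cO_X\cong\DB_X$.
For quasi-excellent $X$, it agrees with the complex defined by hyperresolutions and lies in $\cD^b_{\coh}(X)$; see \cite[Section 2]{GM22} and \cite{Tem08}.
We use the following form of Gabber's weak local uniformization.

\begin{theorem}[{\cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO14}}] \label{ThmGabber}
Every quasi-excellent Noetherian scheme has an $h$-cover by a regular scheme.
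\end{theorem}

Until the end of Theorem \ref{ThmFinite}, let $A$ be a $p$-adically complete quasi-excellent ring, and let $F$ be the functor of Construction \ref{ConsMain} for $S=\Spec(A)$.
Each $F(U)$ is an algebra over $F(S)=A_{\perfd}$, hence over $(\Z_p)_{\perfd}$.
For a separated $A[1/p]$-scheme $U$ of finite type, we get a natural map of algebras
\begin{equation} \label{EqCompare}
R\Gamma(U,\cO_U)\otimes^L_{\Z_p}(\Z_p)_{\perfd}\to F(U).
\end{equation}
Let $\sK(U)$ be its cone. By \eqref{EqTate}, the classes $1$ and $\lambda$ identify the source with $R\Gamma(U,\cO_U)\oplus R\Gamma(U,\cO_U)[-1]$.

\begin{lemma} \label{LemKill}
Every class in $H^i(\sK(U))$ vanishes after pullback along some proper surjection $U'\to U$.
\end{lemma}

\begin{proof}
We may assume that $U$ is integral. Embed it as a dense open subscheme of an integral proper $A$-scheme $Y$.
For a separated morphism $f\colon W\to Y$ of finite type, put
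\[
\mathcal{C}_W=\Cone\bigl((1,\lambda)\colon\cO_W^\wedge\oplus\cO_W^\wedge[-1]\to\cP_W\bigr)
\]
and
\[
\cG(W)=R\Gamma(U,Q_YRf_*\mathcal{C}_W)=R\Gamma(f^{-1}(U),Q_W\mathcal{C}_W).
\]
The first expression shows that $\cG$ is a Zariski sheaf with values in $\cD^{\geq-1}$. It has two further properties.
\begin{enumerate}
\item If $W=\Spec(B)$ is regular, then $\cG(W)=0$. Indeed, $Q_W\mathcal{C}_W$ is associated with $\sC(B)$, and $p$ is invertible on $f^{-1}(U)$, so Theorem \ref{ThmRegular} applies.
\item If $f$ is proper, then $\cG(W)=\sK(f^{-1}(U))$. Indeed, for every perfect complex $E$ the $A$-modules $H^j(W,E)$ are finitely generated, hence $p$-complete. So $\cO_W\cong Q_W(\cO_W^\wedge)$ by \eqref{EqCoherator}, and we conclude by \eqref{EqRestrict}.
\end{enumerate}

Fix a geometric generic point $\overline\eta\to Y$.
Let $Y_\alpha$ range over the integral proper $Y$-schemes equipped with a dominant $Y$-morphism from $\overline\eta$.
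They form a cofiltered system, and each surjects onto $Y$.
By (2), it suffices to prove that $\colim_\alpha H^i(\cG(Y_\alpha))=0$.

Let $\mathcal{H}^b_\alpha$ be the $b$-th cohomology sheaf of $\cG$ on $Y_\alpha$.
Let $\mathcal{H}^b$ be the colimit of their inverse images on the spectral space $Y_\infty=\lim_\alpha|Y_\alpha|$.
Then $\colim_\alpha H^a(Y_\alpha,\mathcal{H}^b_\alpha)=H^a(Y_\infty,\mathcal{H}^b)$ by \cite[Tag 0A37]{Sta}.
By the hypercohomology spectral sequence, it is enough to show that all stalks of $\mathcal{H}^b$ vanish.

The stalk at $y=(y_\alpha)$ is the colimit of $H^b(\cG(W))$ over all $\alpha$ and all open neighborhoods $W\subseteq Y_\alpha$ of $y_\alpha$.
Given such a $W$, Theorem \ref{ThmGabber} and the refinement of $h$-covers give a proper surjection $W'\to W$ that, Zariski locally on $W'$, factors through regular affine $W$-schemes of finite type.
Lift $\overline\eta$ to $W'$ and replace $W'$ by the closure of its image.
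By Nagata's theorem, $W'=Y_\beta\times_{Y_\alpha}W$ for some $\beta$.
So a neighborhood of $y_\beta$ maps to $W$ through a regular affine scheme.
By (1), the group $H^b(\cG(W))$ maps to zero in the stalk.
\end{proof}

\begin{theorem} \label{ThmDB}
For every $A$-scheme $X$ of finite type, \eqref{EqCompare} induces an isomorphism
\[
\DB_{X[1/p]}\otimes^L_{\Z_p}(\Z_p)_{\perfd}\xrightarrow{\ \cong\ }\cO_{X/A,\perfd}|_{X[1/p]}.
\]
In particular, the target lies in $\cD^b_{\coh}(X[1/p])$.
\end{theorem}

\begin{proof}
The presheaf $\sK$ is bounded below, and its cohomology presheaves vanish $h$-locally by Lemma \ref{LemKill}.
So \eqref{EqCompare} becomes an isomorphism after $h$-sheafification.
Its target is already an $h$-sheaf by Proposition \ref{PropDescent}.
By \eqref{EqTate}, the sheafification of its source is $R\Gamma_h(-,\cO)\otimes^L_{\Z_p}(\Z_p)_{\perfd}$.
Evaluate on the affine opens of $X[1/p]$.
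\end{proof}

\subsection{Coherence up to bounded torsion}

Call a quasi-coherent sheaf $\mathcal{M}$ on a Noetherian scheme \emph{isocoherent} if $p^N\mathcal{M}$ is coherent for some $N$.
This is a local condition, stable under subobjects, quotients, and extensions.

\begin{lemma} \label{LemModel}
Let $Y$ be a Noetherian scheme, and let $K\in\cD^+_{\qcoh}(Y)$ restrict to an object of $\cD^b_{\coh}(Y[1/p])$.
Then there is a map $M\to K$ with $M\in\cD^b_{\coh}(Y)$ that is an isomorphism over $Y[1/p]$.
\end{lemma}

\begin{proof}
Extend the restriction of $K$ to some $M\in\cD^b_{\coh}(Y)$. This gives a map $M\to K[1/p]$.
Since $M$ is pseudo-coherent and $K$ is bounded below, $\Hom(M,K[1/p])=\Hom(M,K)[1/p]$.
So the map lifts to $K$ after multiplication by a power of $p$.
\end{proof}

\begin{theorem} \label{ThmFinite}
For every $A$-scheme $X$ of finite type, the cohomology sheaves of $\cO_{X/A,\perfd}$ are isocoherent.
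If $F'$ is a local algebraization on $A$-schemes of finite type with the same property, then $F'\to F$ is an isomorphism.
\end{theorem}

\begin{proof}
The first assertion is local, so by \eqref{EqRestrict} it suffices to treat $\cT_Y$ for a closed subscheme $Y\subseteq\PP^n_A$.
By Theorem \ref{ThmDB} and Lemma \ref{LemModel}, there is a map $M\to\cT_Y$ with $M\in\cD^b_{\coh}(Y)$ whose cone $\mathcal{N}$ vanishes after inverting $p$.
Both $R\Gamma(Y,M(-i))$ and $R\Gamma(Y,\cT_Y(-i))$ are $p$-complete.
Hence each $H^j(Y,\mathcal{N}(-i))$ is a $p$-complete torsion module, and so is killed by a power of $p$.
By Lemma \ref{LemBeilinson}, the same is true of each sheaf $\mathcal{H}^j(\mathcal{N})$.
This proves the first assertion.

For the second, let $Y$ be proper over $A$ and let $E$ be a perfect complex on $Y$.
The cohomology sheaves of $E\otimes^LF'_Y$ are isocoherent.
By the finiteness of coherent cohomology, and since $Y$ has finite quasi-coherent cohomological dimension, each $H^j(Y,E\otimes^LF'_Y)$ is an isocoherent $A$-module.
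Such a module is $p$-complete, being an extension of a module killed by a power of $p$ by a finitely generated one.
Now apply Propositions \ref{PropTerminal} and \ref{PropUnique}.
\end{proof}

The following example, a lift of one due to Hochster, shows that Theorem \ref{ThmFinite} fails for general Noetherian rings, whichever algebraization is used.

\begin{example} \label{ExHochster}
Let $A_0$ be the localization of $\Z[x_n^2,x_n^3:n\geq1]$ at the complement of the union of the primes $\fq_n=(p,x_n^2,x_n^3)$.
The ring $A_0/pA_0$ is Noetherian, and its maximal ideals are the images of the $\fq_n$ \cite[Example 1]{Hoc73}.
So $A=A_0^\wedge$ is Noetherian.
Each $A_0\to A_0[x_n]$ is a finite universal homeomorphism, and hence induces an isomorphism on perfectoidizations by $v$-descent.
Thus $x_n$ defines an element of $H^0(A_{\perfd})$.

Its class in the cokernel of $A[1/p]\to H^0(A_{\perfd})[1/p]$ is nonzero.
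Indeed, the completion of $A_0$ at $\fq_n$ is $\Lambda[[x_n^2,x_n^3]]$ for a Cohen ring $\Lambda$, and it receives a map from $A$.
It contains no element $p^kx_n$, while $\Lambda[[x_n]]$ embeds in a perfectoid ring.
The class of $x_n$ is killed by $(x_n^2,x_n^3)$, and these ideals are pairwise comaximal in $A$.
So the cokernel contains an infinite direct sum of nonzero modules, and $H^0(A_{\perfd})$ is not isocoherent.
An algebraization on $\Spec(A)$ with isocoherent cohomology would be $p$-complete, and so would equal $A_{\perfd}$. Therefore none exists.
\end{example}

Over a perfectoid valuation ring, the known finiteness on formal schemes passes to our algebraization without properness or flatness hypotheses; compare \cite[Proposition 5.12]{IY26}.

\begin{proposition} \label{PropAlmost}
Let $V$ be the ring of integers of a perfectoid field of characteristic zero, and let $X$ be a finitely presented $V$-scheme.
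Then the cohomology sheaves of $\cO_{X/V,\perfd}$ are almost coherent with respect to $\sqrt{pV}$.
\end{proposition}

\begin{proof}
As before, it suffices to treat $\cT_Y$ for a finitely presented closed subscheme $Y\subseteq\PP^n_V$.
The cohomology sheaves of $\cO_{\widehat Y,\perfd}$ are almost coherent by \cite[Theorem 7.3.6]{Bha25}; see also \cite[Remark 4.29]{IY26}.
Proper direct images on formal schemes preserve almost coherence \cite[Section 5]{Zav21}.
So the $V$-modules $H^j(Y,\cT_Y(-i))=H^j(\widehat Y,\cO_{\widehat Y,\perfd}(-i))$ are almost coherent.
Since almost coherent sheaves form a weak Serre subcategory, Lemma \ref{LemBeilinson} gives the result.
\end{proof}

\subsection{Application to singularities}

A Noetherian local ring $(R,\fm)$ with $p\in\fm$ is \emph{lim-perfectoid injective} if $H^i_\fm(R)\to H^i_\fm(R_{\perfd})$ is injective for all $i$ \cite{BMP24a}.
We use two results of Godfrey and Murayama \cite[Theorem A and Section 3]{GM22}.
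First, the Du Bois property descends along faithfully flat maps of Noetherian $\Q$-algebras.
Second, a Noetherian $\Q$-algebra $B$ is Du Bois if $B_\fq\to(\DB_B)_\fq$ is injective on local cohomology for every prime $\fq$.

\begin{corollary} \label{CorDB}
If $(R,\fm)$ is a lim-perfectoid injective Noetherian local ring, then $R[1/p]$ is Du Bois.
\end{corollary}

\begin{proof}
The derived $\fm$-completion of $R_{\perfd}$ is unchanged when $R$ is replaced by its $\fm$-adic completion \cite[Remark 3.2 and Proposition 3.3]{IY26}, and hence so is its local cohomology.
By faithfully flat descent we may therefore assume that $R$ is complete.
Then $R$ is excellent and $p$-adically complete, and it has a dualizing complex $\omega^\bullet$.

By Theorem \ref{ThmDB}, Lemma \ref{LemModel} applies to the cone of $R\to R_{\perfd}$.
Pulling back gives a factorization $R\to M\to R_{\perfd}$ with $M\in\cD^b_{\coh}(R)$ and $M[1/p]\cong R_{\perfd}[1/p]$.
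The map $R\to M$ is injective on local cohomology at $\fm$.
By local duality, $R\Hom(M,\omega^\bullet)\to\omega^\bullet$ is surjective on cohomology.
Localizing at a prime $\fq\not\ni p$ and dualizing again, we find that $R_\fq\to(R_{\perfd})_\fq$ is injective on local cohomology.
By Theorem \ref{ThmDB}, this map factors through $(\DB_{R[1/p]})_\fq$.
\end{proof}

\appendix

\section{A uniform bound for Jacobian ideals} \label{SecJac}

\subsection{Jacobian ideals of complete local rings}

\begin{notation}
Let $B$ be a quasi-excellent regular domain in which $p\neq0$.
For each prime $\fq\ni p$, choose a Cohen presentation
\[
\widehat B_\fq=P/(g),\qquad P=\Lambda[[x_1,\dots,x_d]],\qquad d=\dim B_\fq,
\]
where $\Lambda$ is a Cohen ring. The kernel is principal because it is a prime of height one.
Let $\fc(\fq)\subseteq\widehat B_\fq$ be the ideal of the classes of the elements $\partial g$, where $\partial$ ranges over all derivations of $P$.
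Differentials are taken over $\Z$. For a $B$-module $M$, consider the Andr\'e--Quillen homology
\[
\sH(M)=H_1(L_{B/\Z}\otimes^L_BM).
\]
This functor commutes with flat base change.
We write $M[\fa]$ for the submodule killed by an ideal $\fa$, and $\ell$ for length.
\end{notation}

\begin{theorem} \label{ThmJac}
There is an $N$ such that $p^N\in\fc(\fq)$ for all primes $\fq\ni p$.
\end{theorem}

When $B$ is of finite type over $\Z$, this follows from the Jacobian criterion.
In general, the derivations of the completions need not come from $B$, and we compare the ideals $\fc(\fq)$ through the functor $\sH$.

\begin{lemma} \label{LemLocalJac}
Let $\fq\ni p$ be a prime and let $M$ be a $\widehat B_\fq$-module.
\begin{enumerate}
\item The $P$-module $\Omega_P$ is flat, and $\sH(M)\cong\{m\in M:dg\otimes m=0\text{ in }\Omega_P\otimes_PM\}$.
\item If $M$ has finite length, then $\sH(M)\cong M[\fc(\fq)]$.
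\item The ideal $\fc(\fq)$ contains a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maps $B\to\widehat B_\fq$ and $\Z\to P$ are regular, so their cotangent complexes are flat modules in degree zero.
The transitivity triangles give $\sH(M)=H_1(L_{\widehat B_\fq/\Z}\otimes^LM)$, and identify $L_{\widehat B_\fq/\Z}$ with the cone of $dg\colon\widehat B_\fq\to\Omega_P\otimes_P\widehat B_\fq$.

(2) The completion of the flat module $\Omega_P$ at the maximal ideal is the completion of a free module.
Each coordinate defines a derivation of $P$, and each derivation of $P$ extends continuously to this completion.
As ideals of $P$ are closed, $\fc(\fq)$ is generated by the coordinates of $dg$. Now use (1).

(3) Otherwise, some maximal ideal $\mathfrak{n}$ of $P[1/p]$ contains $g$ and all $\partial g/\partial x_i$.
Its residue field $k$ is finite over $\Lambda[1/p]$, and is separable because the characteristic is zero.
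Applying the partial derivatives to the minimal polynomials of the $x_i$ shows that they define a surjection $\mathfrak{n}/\mathfrak{n}^2\to k^d$.
It is bijective, since $P[1/p]$ is regular of dimension at most $d$.
Hence $g\in\mathfrak{n}^2$, which contradicts the regularity of $P/(g)$.
\end{proof}

\subsection{Generic flatness of differentials}

Fix a prime $\fp\ni p$ and put $\overline B=B/\fp$.
To \emph{shrink} means to invert an element of $B\setminus\fp$.
Since $B$ is quasi-excellent, we may shrink so that $\overline B$ is regular and $\fp$ is generated by a regular sequence $y_1,\dots,y_e$.

\begin{lemma} \label{LemGenericFlat}
Let $M$ be a finitely generated $B$-module killed by a power of $\fp$.
After shrinking, $\sH(M)$ is finitely generated, and $\Omega_B\otimes_BM$ has a finite filtration whose quotients are flat $\overline B$-modules.
\end{lemma}

\begin{proof}
Call a module \emph{tame} if each of its quotients by a finitely generated submodule has such a filtration after shrinking.
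Tame modules are stable under extensions and under quotients by finitely generated submodules.
Finitely generated modules killed by a power of $\fp$ are tame, by generic freeness.

We claim that $\Omega_{\overline B}$ is tame.
After shrinking, a given finitely generated submodule lies in $\Omega'=\sum_{i=1}^m\overline B\,db_i$, where the $db_i$ are linearly independent over the fraction field of $\overline B$.
Then the $b_i$ are $p$-independent in that field.
So the finite free $\overline B$-algebra
\[
B'=\overline B[z_1,\dots,z_m]/(z_1^p-b_1,\dots,z_m^p-b_m)
\]
has a field as its generic fiber.
Its regular locus is open by quasi-excellence, so $B'$ is regular after shrinking.
Then $\F_p\to B'$ is a regular map, and
\[
\Omega_{B'}\cong\bigl((\Omega_{\overline B}/\Omega')\otimes_{\overline B}B'\bigr)\oplus B'^{\oplus m}
\]
is flat. By faithful flatness, $\Omega_{\overline B}/\Omega'$ is flat over $\overline B$.
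As $\Omega'$ is finitely generated, the claim follows.

The transitivity triangle for $\Z\to B\to\overline B$ gives an exact sequence
\[
0\to\sH(\overline B)\to H_1(L_{\overline B/\Z})\to\fp/\fp^2\to\Omega_B\otimes_B\overline B\to\Omega_{\overline B}\to0.
\]
Here $H_1(L_{\overline B/\Z})\cong\overline B$, because $\F_p\to\overline B$ is regular.
Thus $\sH(\overline B)$ is finitely generated and $\Omega_B\otimes\overline B$ is tame.

After shrinking, $M$ has a finite filtration with all quotients isomorphic to $\overline B$.
A submodule $M'\subseteq M$ with quotient $\overline B$ gives an exact sequence
\[
\sH(M')\to\sH(M)\to\sH(\overline B)\to\Omega_B\otimes M'\to\Omega_B\otimes M\to\Omega_B\otimes\overline B\to0.
\]
By induction, $\sH(M)$ is finitely generated and $\Omega_B\otimes M$ is tame.
\end{proof}

\subsection{Spreading out}

\begin{proof}[Proof of Theorem \ref{ThmJac}]
Keep the prime $\fp$ above, and choose $N$ with $p^N\in\fc(\fp)$ by Lemma \ref{LemLocalJac}(3).
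By Noetherian induction on $V(p)$, it suffices to show that, after shrinking, $p^N\in\fc(\fq)$ for all $\fq\supseteq\fp$.
For $k\geq1$, put
\[
(y^k)=(y_1^k,\dots,y_e^k),\qquad\fa_k=B\cap\bigl(\fc(\fp)+(y^k)\widehat B_\fp\bigr).
\]
Each $\fa_k$ contains $p^N$, and is $\fp$-primary or the unit ideal.
Its formation commutes with shrinking.

\smallskip
\emph{Step 1. For all $k$ and all $\fq\supseteq\fp$, we have $\fc(\fq)\subseteq\fa_k\widehat B_\fq$.}

Put $M=B/\fa_k$ and $\widehat M=M\otimes_B\widehat B_\fq$.
The ideal $\fp'=\fp\widehat B_\fq$ is prime since $\overline B$ is regular, and $\widehat M$ has no other associated prime.
Lemma \ref{LemLocalJac}(2) at $\fp$ gives $\sH(M)_\fp\cong M_\fp$.
By flat base change, $\sH(\widehat M)$ and $\widehat M$ have the same length at $\fp'$.
By Lemma \ref{LemLocalJac}(1) at $\fq$, the element $dg\otimes1$ of $\Omega_P\otimes_P\widehat M$ is therefore killed by some $s\notin\fp'$.
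But $s$ is a nonzerodivisor on $\widehat M$ and $\Omega_P$ is flat, so $dg\otimes1=0$.
Hence every $\partial g$ vanishes in $\widehat M$.

\smallskip
\emph{Step 2. For fixed $r$, after shrinking we have $\fc(\fq)+(y^r)\widehat B_\fq=\fa_r\widehat B_\fq$ for all $\fq\supseteq\fp$.}

Put $M=B/(y^r)$ and shrink as in Lemma \ref{LemGenericFlat}.
Shrink further so that $M$, $\sH(M)$, and $B/\fa_r$ have finite filtrations with all quotients isomorphic to $\overline B$.
Let $\fq\supseteq\fp$, and let $t$ be a sequence in $B_\fq$ lifting a regular system of parameters of $\overline B_\fq$.
The higher Koszul homology of $t$ vanishes on flat $\overline B_\fq$-modules, hence on $M_\fq$ and on $(\Omega_B\otimes M)_\fq$.
Tensoring $L_{B/\Z}\otimes^LM_\fq$ with the Koszul complex of $t$ therefore gives
\[
\sH(M_\fq/tM_\fq)\cong\sH(M)_\fq/t\sH(M)_\fq.
\]
By the filtration of $\sH(M)$, the right side has the same length as $\sH(M_\fp)$.

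The rings $M_\fq/tM_\fq$ and $M_\fp$ are Artinian complete intersections.
In such a ring, the annihilator of an ideal and the quotient by that ideal have the same length.
Applying Lemma \ref{LemLocalJac}(2) at $\fq$ and at $\fp$, we get
\[
\ell\bigl(\widehat B_\fq/(\fc(\fq),y^r,t)\bigr)=\ell\bigl(B_\fp/\fa_rB_\fp\bigr)=\ell\bigl(\widehat B_\fq/(\fa_r,t)\bigr).
\]
Together with Step 1, this gives $(\fc(\fq),y^r,t)=(\fa_r,t)$ in $\widehat B_\fq$.
As $t$ is regular on $\widehat B_\fq/\fa_r\widehat B_\fq$, we have $\fa_r\widehat B_\fq\cap(t)=(t)\fa_r\widehat B_\fq$.
Thus $\fa_r\widehat B_\fq=(\fc(\fq),y^r)+(t)\fa_r\widehat B_\fq$, and Nakayama's lemma finishes this step.

\smallskip
\emph{Step 3. Conclusion.}

Write $\init(-)$ for the ideal of initial forms with respect to the $\fp$-adic filtration; it commutes with flat base change.
Let $\fb\subseteq\gr_\fp B$ be the inverse image of $\init(\fc(\fp))\subseteq\gr_\fp\widehat B_\fp$.
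Since $(y^k)\subseteq\fp^k$, in degrees less than $k$ we have $\init(\fa_k)\subseteq\fb$, with equality after localization at $\fp$.
Choose $r$ such that $\fb$ is generated in degrees less than $r$.
Shrink so that $\init(\fa_r)=\fb$ in these degrees and Step 2 holds for $r$.

Let $\fq\supseteq\fp$.
By Step 2, the ideal $\init(\fc(\fq))$ contains the generators of $\fb$, and hence contains $\fb\otimes_B\widehat B_\fq$.
For every $k$, it therefore contains $\init(\fa_k\widehat B_\fq)$ in all degrees less than $k$.
By Step 1, subtracting an element of $\fc(\fq)$ from an element of $\fa_k\widehat B_\fq$ does not leave that ideal.
So we can remove initial forms one after another, and obtain
\[
p^N\in\fa_k\widehat B_\fq\subseteq\fc(\fq)+\fp^k\widehat B_\fq\qquad\text{for all }k.
\]
Krull's intersection theorem gives $p^N\in\fc(\fq)$.
\end{proof}

\end{document}
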